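# The subdifferential of the adversarial total variation on $L^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bungert and Schmitt described the subgradients of the adversarial total variation on $L^\infty$ as limits of nets, and conjectured that they are divergences of finitely additive random walks. We prove this on every separable metric space, with an exact pointwise characterization and attainment in the dual formula. We then ask whether each step of the walk can give full mass to the $\varepsilon$-ball itself. This is possible under a geometric condition that covers absolutely continuous and discrete data for every norm on $\mathbb R^N$. The condition is sharp in the Euclidean plane: for data on a line segment, the stronger statement is independent of ZFC.

## 1. Setting and results

Let $(X,d)$ be a separable metric space, $\varepsilon>0$, and $\nu$ a $\sigma$-finite Borel measure. Let $\rho_0,\rho_1\ll\nu$ be measures whose sum $\rho$ is a probability. Write $L^\infty=L^\infty(\nu)$, let $B_r(x)$ be the open ball, and put $B(x)=B_\varepsilon(x)$. Set
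$$Su(x)=\nu\text{-}\operatorname*{ess\,sup}_{B(x)}u,\qquad Iu=-S(-u).$$
The adversarial total variation of Bungert, García Trillos and Murray [BGM] is
$$\mathrm{TV}(u)=\frac1\varepsilon\int(Su-u)\,d\rho_0+\frac1\varepsilon\int(u-Iu)\,d\rho_1 .$$

### Previous results

The best results I know in this setting are due to Bungert and Schmitt [BS].

- $\mathrm{TV}(u)$ is a supremum, in general not attained, of pairings of $u$ with divergences of $L^1$ kernels [BS, Theorem 5].
- The subgradients at $u$ are the weak\* limits $\mu$ of nets of such negative divergences that satisfy $\mu(u)=\mathrm{TV}(u)$ [BS, Theorem 6].
- On continuous functions over a compact space, subgradients are represented explicitly by random walks [BS, Theorem 3].

At the end of their Section 3.3 they conjecture that subgradients on $L^\infty$ are divergences of finitely additive random walks. In Section 4 they also ask for a pointwise characterization.

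Measure-valued calibrations have been used for nonlocal ROF problems with Lebesgue weights; see the work of Cagnetti et al. discussed in [BS, §1], and [AMF]. Strassen's disintegration theorem [St] treats integrals of sublinear functionals on separable Banach spaces, which excludes $L^\infty$ in general. For nonseparable spaces, Cascales, Kadets and Rodríguez [CKR] study "almost selectors". The admissibility condition below is of that type.

### Walks

A *mean* is a positive linear functional $m$ on $L^\infty$ with $m(1)=1$. Equivalently, it is a finitely additive Borel probability that vanishes on $\nu$-null sets. For a Borel set $A$, define its *dilation*
$$A^\varepsilon=\{x:\nu(A\cap B(x))>0\}.$$

Let $\sigma\ll\nu$ be a finite measure. A *$\sigma$-walk* is a family of means $(m_x)_{x\in X}$ such that each function $x\mapsto m_x(v)$, $v\in L^\infty$, is measurable for the completion of $\sigma$. We call the walk

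- *admissible* if, for each Borel $A$, we have $m_x(A)=0$ for $\sigma$-a.e. $x\notin A^\varepsilon$;
- *strict* if $m_x(B(x))=1$ for $\sigma$-a.e. $x$;
- *Borel* if all the functions $x\mapsto m_x(v)$ are Borel.

Strictness is admissibility with an exceptional set independent of $A$. By Lemma 6, an admissible walk is supported on closed balls as in [BS], in the sense that
$$\text{for $\sigma$-a.e. }x,\qquad m_x(B_r(x))=1\quad\text{for all }r>\varepsilon. \tag{1}$$

A *pair* $\mathbf m=(m^0,m^1)$ consists of a $\rho_0$-walk and a $\rho_1$-walk. Its divergence is the element of $(L^\infty)^*$ given by the formula of [BS]:
$$-\operatorname{div}\mathbf m\,(v)=\frac1\varepsilon\int\big(m^0_x(v)-v(x)\big)\,d\rho_0+\frac1\varepsilon\int\big(v(x)-m^1_x(v)\big)\,d\rho_1 .$$

### New results

**Theorem 1.** Let $u\in L^\infty$. Then $\mu\in\partial\mathrm{TV}(u)$ if and only if $\mu=-\operatorname{div}\mathbf m$ for an admissible pair satisfying
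$$m^0_x(u)=Su(x)\quad\rho_0\text{-a.e.},\qquad m^1_x(u)=Iu(x)\quad\rho_1\text{-a.e.} \tag{2}$$
Moreover, $\mathrm{TV}(u)=\max\{-\operatorname{div}\mathbf m\,(u):\mathbf m\text{ admissible}\}$.

This proves the conjecture, with support understood as in (1) and measurability taken in the completed measures.

Admissibility cannot be replaced by (1) in the "if" direction. Take $X=\mathbb R$, $\nu=\mathcal L^1+\delta_0$, $\rho_0=\delta_0$ and $\rho_1=0$. Let $m^0_0$ be an ultralimit of the averages over $(\varepsilon,\varepsilon+1/n)$. For $v=1_{(\varepsilon,\infty)}$ we get $-\operatorname{div}\mathbf m\,(v)=1/\varepsilon$, although $\mathrm{TV}(v)=0$.

The conjecture has two stronger readings, with strict walks or with Borel walks. We say that *strict representation holds* if Theorem 1 is true with "strict" in place of "admissible". Let $\rho^c$ denote the nonatomic part of $\rho$.

**Theorem 2.** Suppose that $X$ is a subspace of a proper metric space $M$ and that
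$$\rho^c\{x\in X:\operatorname{dist}(x,F)=\varepsilon\}=0\quad\text{for every nonempty closed }F\subset M. \tag{L}$$
Then strict representation holds. In particular, it holds for every $\nu$ in each of the following cases:

- $X\subset\mathbb R^N$ with any norm, and $\rho^c$ vanishes on Lipschitz hypersurfaces;
- $X\subset\mathbb R$, and $\rho$ is arbitrary.

Theorems 1 and 2 are proved in ZFC. The next results show that their restrictions cannot simply be dropped. Consistency statements are relative to the consistency of ZFC.

**Theorem 3.** (a) Under the continuum hypothesis (CH), Theorem 1 holds on every separable metric space with walks that are both strict and Borel.

(b) It is consistent with ZFC that, for $X=[0,2]$, $\varepsilon=1$, $\nu=\mathcal L^1$, $\rho_0=\mathcal L^1|_{[0,1]}$ and $\rho_1=0$, some subgradient is not $-\operatorname{div}\mathbf m$ for any Borel pair satisfying (1).

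Let $\operatorname{non}(\mathcal N)$ be the least cardinality of a subset of $[0,1]$ that is not Lebesgue null. Let $\operatorname{cov}(\mathcal N)$ be the least number of null sets that cover $[0,1]$. The inequality $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$ is consistent with ZFC, since it holds in the random real model [BJ].

**Theorem 4.** Assume $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$, and let $X$ be Polish. If strict representation holds, then $\{1_{A^\varepsilon}:A\text{ Borel}\}$ is totally bounded in $L^1(\rho)$.

**Corollary 5.** Assume $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$. Let $X$ be the Euclidean plane and let $\nu$ have full support. Then strict representation holds if and only if (L) holds with $M=X$. The same is true in Euclidean $\mathbb R^N$, $N\ge3$, provided $\rho^c$ vanishes on sets of finite $\mathcal H^{N-2}$ measure.

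For example, let $\rho_0=\rho_1$ be half the length measure on a unit segment in $\mathbb R^2$, and let $\nu=\mathcal L^2+\rho$. A parallel line $F$ at distance $\varepsilon$ violates (L). By Theorem 3(a) and Corollary 5, **strict representation for these data is independent of ZFC**. Circles are $\nu$-null here, so asking for full mass on the closed ball gives the same statement.

## 2. Proof of Theorem 1

Only the null sets of $\nu$ matter, so we assume $\nu(X)=1$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

By separability,
$$A^\varepsilon=\{x:\operatorname{dist}(x,\operatorname{supp}\nu|_A)<\varepsilon\}.$$
Thus $A^\varepsilon$ is open and contains $\nu$-almost all of $A$. Dilation also commutes with countable unions.

In particular, $X^\varepsilon$ is conull. Outside it we set $Sv(x)=\operatorname{ess\,sup}_Xv$. Then $v\mapsto Sv(x)$ is sublinear and $|Sv(x)|\le\|v\|_\infty$ for every $x$. The identity $\{Sv>t\}\cap X^\varepsilon=\{v>t\}^\varepsilon$, for rational $t$, shows that $Sv$ is Borel and that $Iv\le v\le Sv$ $\nu$-a.e.

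The functional $\mathrm{TV}$ is continuous and sublinear. Hence
$$\partial\mathrm{TV}(u)=\{\mu\in(L^\infty)^*:\mu\le\mathrm{TV},\ \mu(u)=\mathrm{TV}(u)\}, \tag{3}$$
and this set is nonempty by Hahn–Banach.

**Lemma 6.** A $\sigma$-walk is admissible if and only if, for each $v\in L^\infty$, we have $m_x(v)\le Sv(x)$ $\sigma$-a.e. Admissible walks satisfy (1).

*Proof.* The inequality for $v=1_A$ gives admissibility. Conversely, let $m$ be admissible and fix $v$. For a.e. $x$ we have $m_x\{v>t\}=0$ for all rational $t\ge Sv(x)$. Hence $m_x(v)\le Sv(x)$.

For (1), apply admissibility to the countably many sets $X\setminus B_s(z)$, with $s$ rational and $z$ in a countable dense set. For every $x$ and $r>\varepsilon$, one of these balls satisfies $B(x)\subset B_s(z)\subset B_r(x)$. ∎

The next lemma follows Strassen's Hahn–Banach argument [St].

**Lemma 7.** If $\mu\le\mathrm{TV}$ is linear, there are linear maps $T_i:L^\infty\to L^\infty(\rho_i)$ such that, for each $v$, we have $T_iv\le Sv$ $\rho_i$-a.e. and
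$$\varepsilon\mu(v)=\int(T_0v-v)\,d\rho_0+\int(v-T_1v)\,d\rho_1. \tag{4}$$

*Proof.* On pairs $(f_0,f_1)$ of simple Borel functions $X\to L^\infty$, consider the sublinear functional
$$Q(f_0,f_1)=\sum_{i=0}^1\int S(f_i(x))(x)\,d\rho_i(x).$$
On the subspace of constant pairs $(v,-v)$, define
$$\Lambda(v,-v)=\varepsilon\mu(v)+\int v\,d\rho_0-\int v\,d\rho_1.$$
The hypothesis says that $\Lambda\le Q$ on this subspace. Extend $\Lambda$ linearly to all pairs, keeping $\Lambda\le Q$.

Put $\Lambda_0(E,v)=\Lambda(1_Ev,0)$ and $\Lambda_1(E,v)=\Lambda(0,1_Ev)$. Then
$$\int_EIv\,d\rho_i\le\Lambda_i(E,v)\le\int_ESv\,d\rho_i .$$
So $\Lambda_i(\cdot,v)$ is countably additive and has a bounded density $T_iv\le Sv$ with respect to $\rho_i$. The maps $T_i$ are linear. The identity $\Lambda(v,-v)=\Lambda_0(X,v)-\Lambda_1(X,v)$ is (4). ∎

*Proof of Theorem 1.* Let $\mu\le\mathrm{TV}$, and take $T_i$ from Lemma 7. Since $Iv\le T_iv\le Sv$, the map $T_i$ is positive and $T_i1=1$.

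Choose refining finite Borel partitions $\mathcal P_n$ that generate the Borel $\sigma$-algebra. Let $P_n(x)$ be the cell containing $x$, and set
$$m^i_x(v)=\lim_{n\to\mathcal U}\frac1{\rho_i(P_n(x))}\int_{P_n(x)}T_iv\,d\rho_i .$$
On the null set where some denominator vanishes, set $m^i_x=\nu$. Each $m^i_x$ is a mean. For each $v$, martingale convergence gives $m^i_x(v)=T_iv(x)$ a.e. Thus $\mathbf m$ is an admissible pair by Lemma 6, and $\mu=-\operatorname{div}\mathbf m$ by (4).

Conversely, let $\mathbf m$ be any admissible pair and put $\mu=-\operatorname{div}\mathbf m$. For every $v$,
$$\varepsilon\big(\mathrm{TV}(v)-\mu(v)\big)=\int\big(Sv(x)-m^0_x(v)\big)\,d\rho_0+\int\big(m^1_x(v)-Iv(x)\big)\,d\rho_1 .$$
Both integrands are nonnegative a.e. Hence $\mu\le\mathrm{TV}$, with equality at $u$ exactly when (2) holds. The theorem follows from (3). ∎

The last step applies to every admissible representation of $\mu$. Therefore strict representation holds exactly when every linear $\mu\le\mathrm{TV}$ equals $-\operatorname{div}\mathbf m$ for some strict pair.

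## 3. Proof of Theorem 2

The averages used above mix steps taken from points near $x$, so their limit may put mass just outside $B(x)$. To prevent this, we construct a differentiation procedure that uses only prescribed neighbours.

**Lemma 8 (differentiation along a relation).** Let $\gamma$ be a finite Borel measure on a separable metric space $\Omega$. Let $R\subset\Omega^2$ be Borel, with sections $R_\omega$. Suppose that for every Borel $\Gamma\subset\Omega$,
$$\gamma(\Gamma\cap R_\omega)>0\quad\text{for $\gamma$-a.e. }\omega\in\Gamma. \tag{5}$$
Then there are Borel kernels $k_j\ge0$ on $\Omega^2$ with the following properties.

1. Each $k_j$ vanishes off $R$, and $\int k_j(\omega,\cdot)\,d\gamma\le1$ for every $\omega$, with equality a.e.
2. For every $f\in L^\infty(\gamma)$, the functions $K_jf(\omega)=\int k_j(\omega,\cdot)f\,d\gamma$ converge to $f$ a.e.

*Proof.* Choose refining finite Borel partitions $\mathcal P_n$ that generate the Borel sets of $\Omega$, with conditional expectations $\mathbb E_n$. Let $\mathcal K_n$ be the convex set of kernels that have property 1 and vanish unless both arguments lie in the same cell of $\mathcal P_n$. For $k\in\mathcal K_n$, put $h_k(\omega')=\int k(\omega,\omega')\,d\gamma(\omega)$. We claim that
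$$\inf_{k\in\mathcal K_n}\|h_k-1\|_1=0. \tag{6}$$

Fix a bounded Borel $f$ and $\delta>0$. Let $W$ consist of the pairs $(\omega,\omega')\in R$ that lie in a common cell and satisfy $|f(\omega)-f(\omega')|<\delta$. Apply (5) to the sets
$$P\cap\{l\delta\le f<(l+1)\delta\},\qquad P\in\mathcal P_n,\ l\in\mathbb Z.$$
This gives $\gamma(W_\omega)>0$ a.e. Let $k=1_W/\gamma(W_\omega)$, with $k=0$ where the denominator vanishes. Then $k\in\mathcal K_n$ and $|\int f(h_k-1)\,d\gamma|\le\delta\gamma(\Omega)$. So no element of $L^\infty(\gamma)$ strictly separates $1$ from the convex set $\{h_k:k\in\mathcal K_n\}$. Hahn–Banach gives (6).

Start with $n_1=1$. Given $n_j$, choose $k_j\in\mathcal K_{n_j}$ with $\|h_{k_j}-1\|_1\le2^{-j}$. By martingale convergence and dominated convergence, we can then choose $n_{j+1}>n_j$ with
$$\int\big\|k_j(\omega,\cdot)-\mathbb E_{n_{j+1}}k_j(\omega,\cdot)\big\|_1\,d\gamma(\omega)\le2^{-j}.$$

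Let $\|f\|_\infty\le1$, and put $f_j=\mathbb E_{n_j}f$ and $\Delta_j=f_{j+1}-f_j$. Since $k_j\in\mathcal K_{n_j}$, we have $K_jf_j=f_j$ a.e. Therefore
$$K_jf-f_j=K_j(f-f_{j+1})+K_j\Delta_j\quad\text{a.e.}$$
Self-adjointness of $\mathbb E_{n_{j+1}}$ gives $\|K_j(f-f_{j+1})\|_1\le2^{-j}$. Jensen's inequality gives
$$\|K_j\Delta_j\|_2^2\le\int\Delta_j^2\,h_{k_j}\,d\gamma\le\|\Delta_j\|_2^2+4\cdot2^{-j}.$$
Both bounds are summable, because orthogonality yields $\sum_j\|\Delta_j\|_2^2\le\|f\|_2^2$. Hence $K_jf-f_j\to0$ a.e. Finally, $f_j\to f$ a.e. ∎

*Proof of Theorem 2.* Let $\sigma\in\{\rho_0,\rho_1\}$, and let $m$ be an admissible $\sigma$-walk. By Theorem 1, it suffices to find a strict walk $m'$ such that $m'_x(v)=m_x(v)$ a.e. for each $v$.

If $\sigma\{x\}>0$, admissibility for $A=X\setminus B(x)$ already gives $m_x(B(x))=1$. We keep $m_x$ at these countably many points. We may therefore replace $\sigma$ by its nonatomic part, so that $\sigma\le\rho^c$.

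*Step 1: a countably additive coupling.* For $v\in L^\infty$, the Riesz theorem gives signed measures $\kappa^v_x$ on $M$ with
$$\int\varphi\,d\kappa^v_x=m_x(v\,\varphi|_X),\qquad\varphi\in C_0(M).$$
Put $\kappa_x=\kappa^1_x$. Positivity gives $|\kappa^v_x|\le\|v\|_\infty\kappa_x$.

By (1) and properness, the following holds for a.e. $x$: the measure $\kappa_x$ is a probability on $\{y:d(x,y)\le\varepsilon\}$, and $\kappa^v_x(M)=m_x(v)$ for all $v$. The kernels $\kappa^v$ are $\sigma$-measurable by the monotone class theorem.

On $\Omega=X\times M$, define
$$\gamma^v(dx,dy)=\sigma(dx)\kappa^v_x(dy),\qquad\gamma=\gamma^1,\qquad Dv=\frac{d\gamma^v}{d\gamma}.$$
The map $D:L^\infty\to L^\infty(\gamma)$ is linear and positive, and it has two further properties.

(a) For each $v$, we have $\int Dv(x,y)\,\kappa_x(dy)=m_x(v)$ for $\sigma$-a.e. $x$. Indeed, both sides have integral $\gamma^v(E\times M)$ over each Borel $E\subset X$.

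(b) If $O\subset M$ is open and $v=0$ on $O\cap X$, then $Dv=0$ $\gamma$-a.e. on $X\times O$. Indeed, every $\kappa^v_x$ annihilates $C_c(O)$.

*Step 2: the relation.* Let
$$R=\{((x,y),(x',y')):d(x,y')<\varepsilon\}.$$
We verify (5). Suppose that the Borel set $\Gamma'=\{\omega\in\Gamma:\gamma(\Gamma\cap R_\omega)=0\}$ has positive measure. Let $F\subset M$ be the support of the second marginal of $\gamma|_{\Gamma'}$.

For $(x,y)\in\Gamma'$, this marginal gives no mass to the open $\varepsilon$-ball about $x$. Thus $\operatorname{dist}(x,F)\ge\varepsilon$. For a.e. $(x,y)\in\Gamma'$ we also have $y\in F$ and $d(x,y)\le\varepsilon$. Therefore (L) gives
$$\gamma(\Gamma')\le\sigma\{x:\operatorname{dist}(x,F)=\varepsilon\}=0,$$
a contradiction.

*Step 3: the strict walk.* Take $K_j$ from Lemma 8. The function $K_jf$ is bounded, Borel and defined everywhere, and it depends only on the class of $f$. Hence
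$$m'_x(v)=\lim_{j\to\mathcal U}\int(K_jDv)(x,y)\,\kappa_x(dy)$$
defines a positive linear functional on $L^\infty$ for every $x$. For fixed $v$, Lemma 8, bounded convergence and (a) give $m'_x(v)=m_x(v)$ a.e.

Now fix $x$ and take $v=1_{X\setminus B(x)}$. By (b), $Dv=0$ a.e. on $R_{(x,y)}$. Thus $(K_jDv)(x,y)=0$ for all $j$ and $y$, and so $m'_x(X\setminus B(x))=0$. On the null set where $m'_x(1)\neq1$, replace $m'_x$ by $m_x$. This gives the required strict walk.

*Step 4: normed spaces.* Let $M=(\mathbb R^N,\|\cdot\|)$ and $L=\{\operatorname{dist}(\cdot,F)=\varepsilon\}$. We recall why $L$ lies in countably many Lipschitz hypersurfaces.

Cover the sphere of radius $\varepsilon$ by finitely many balls $B_{\varepsilon/2}(w_l)$ with $\|w_l\|=\varepsilon$. Let $L_l$ consist of the points $x\in L$ that have a nearest point $y\in F$ with $y-x\in B_{\varepsilon/2}(w_l)$. For such $x$ and $y$, and for $z\in B_{\varepsilon/2}(w_l)$ and $0<t\le1$,
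$$\|y-x-tz\|\le(1-t)\varepsilon+t\|y-x-z\|<\varepsilon .$$
So $x+tz\notin L$. The vectors $tz$ fill a set containing a truncated circular cone with axis $w_l$. In any subset of $L_l$ of sufficiently small diameter, differences of points therefore avoid a fixed double cone. Such a subset lies in a Lipschitz graph over $w_l^\perp$.

If $N=1$, then $L$ has at most two points in each component of $\mathbb R\setminus F$, so it is countable. Thus (L) holds in both listed cases. ∎

## 4. Proof of Theorem 3

**(a)** We use a recursion in the style of the von Neumann–Stone construction of Borel liftings [vNS]. Let $T=T_i$ be as in Lemma 7. We construct a $\mathbb Q$-linear map $t$ from $L^\infty$ to the bounded Borel functions such that
$$tv=Tv\quad\rho_i\text{-a.e.},\qquad tv\le Sv\quad\text{everywhere}. \tag{7}$$

Suppose that $t$ is defined on a countable $\mathbb Q$-subspace $V$, and let $w\notin V$. Put
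$$a=\sup_{v\in V}\big(tv-S(v-w)\big),\qquad b=\inf_{v\in V}\big(S(v+w)-tv\big).$$
These functions are Borel. For $v,v'\in V$ we have
$$tv+tv'\le S(v+v')\le S(v-w)+S(v'+w).$$
Together with the choice $v=0$, this gives $-\|w\|_\infty\le a\le b\le\|w\|_\infty$ everywhere. Since $V$ is countable and $T\le S$, we also have $a\le Tw\le b$ a.e.

Choose a Borel representative $h$ of $Tw$, and set $tw=\max(a,\min(b,h))$. By positive homogeneity of $S$, the $\mathbb Q$-linear extension to $V+\mathbb Qw$ satisfies (7).

Under CH we have $|L^\infty|\le\aleph_1$. A recursion of length at most $\omega_1$, with countable intermediate domains, therefore defines $t$ on all of $L^\infty$.

The functional $m_x(v)=tv(x)$ is additive and bounded in absolute value by $\|v\|_\infty$, so it is real-linear. Since $Iv(x)\le m_x(v)\le Sv(x)$, it is a mean, and $m_x(X\setminus B(x))=0$ for every $x\in X^\varepsilon$. We obtain a strict Borel pair that represents $\mu$.

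**(b)** Burke and Shelah [BuS, Theorem 1.2] proved the consistency of the following statement. There is no positive linear map $\theta$ from $L^\infty[0,1]$ to the bounded Borel functions with $\theta1=1$ and $\theta f=f$ a.e. for every $f$. Assume this statement.

Put $\mu(v)=\int_0^1(v(x+1)-v(x))\,dx$. Lebesgue differentiation gives $v(x+1)\le Sv(x)$ for a.e. $x\in[0,1]$. Thus $\mu\in\partial\mathrm{TV}(0)$.

Suppose that a Borel walk $m=m^0$ satisfying (1) represents $\mu$. Then
$$\int_0^1m_x(v)\,dx=\int_0^1v(x+1)\,dx\qquad(v\in L^\infty). \tag{8}$$
For $u(y)=y$, condition (1) gives $m_x((u-x-1)^+)=0$ a.e. Equation (8) then gives $m_x(|u-x-1|)=0$ a.e. So there is a conull Borel set $X_1\subset(0,1)$ such that, for $x\in X_1$, the mean $m_x$ gives mass one to every neighbourhood of $x+1$.

Apply (8) to $v1_{J+1}$, where $J\subset[0,1]$ is an interval. We get $\int_Jm_x(v)\,dx=\int_Jv(x+1)\,dx$. Hence $m_x(v)=v(x+1)$ a.e.

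For $f\in L^\infty[0,1]$, put $v_f(y)=f(y-1)1_{[1,2]}(y)$. Fix $x_1\in X_1$. Define $\theta f(x)=m_x(v_f)$ for $x\in X_1$, and $\theta f(x)=m_{x_1}(v_f)$ otherwise. This is a map $\theta$ of the excluded kind, a contradiction. ∎

## 5. Proof of Theorem 4

Suppose that the dilations are not totally bounded in $L^1(\rho)$. Then they are not totally bounded in $L^1(\rho_i)$ for some $i$. Exchanging the two classes replaces $\mathrm{TV}(v)$ by $\mathrm{TV}(-v)$ and changes the sign of the divergence. We may therefore assume $i=0$. Distances between sets below are $\rho_0(E\triangle E')$.

We construct a linear $\mu\le\mathrm{TV}$ that has no strict representation.

**Step 1: there are disjoint Borel sets $A_n$ whose dilations are uniformly separated.**

Let $X_a=\{y:\nu\{y\}>0\}$. Since dilation commutes with unions, total boundedness fails either for subsets of $X\setminus X_a$ or for subsets of $X_a$.

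In the first case, choose $A'_n\subset X\setminus X_a$ with uniformly separated dilations. Fix a countable base. Enumerate as $(n_j,O_j)$ all pairs $(n,O)$, with $O$ in the base, such that $\nu(A'_n\cap O)>0$. Since $\nu$ is atomless off $X_a$, we can choose $C_j\subset A'_{n_j}\cap O_j$ with $0<\nu(C_{j+1})\le\nu(C_j)/3$.

The sets $C_j\setminus\bigcup_{l>j}C_l$ are disjoint and have positive measure. Let $A_n$ be the union of those with $n_j=n$. Then $\nu|_{A_n}$ and $\nu|_{A'_n}$ have the same support, so $A_n$ and $A'_n$ have the same dilation.

In the second case, choose $\eta>0$ such that the dilations of subsets of $X_a$ cannot be covered by finitely many closed balls of radius $\eta$. The same is true after removing any finite set $K$ from $X_a$. Otherwise, taking unions of the centres with the finitely many sets $C^\varepsilon$, $C\subset K$, would give a cover for $X_a$.

Given finite sets $A_1,\dots,A_{n-1}$, we can therefore find a subset of $X_a$, disjoint from them, whose dilation has distance greater than $\eta$ from each of theirs. By continuity from below, some finite subset $A_n$ of it has the same property.

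**Step 2: coding by a compact group.**

Put $E_n=A_n^\varepsilon$. Pass to a subsequence such that $1_{E_n}$ converges weakly in $L^2(\rho_0)$ to a Borel function $g$ with $0\le g\le1$. Then
$$\|1_{E_n}-g\|_2^2\to\int g(1-g)\,d\rho_0.$$
Because the $E_n$ are separated, $g$ is not a.e. an indicator. Thus
$$\beta:=\int g\,d\rho_0>\rho_0\{g=1\}.$$
Choose an integer $q\ge2$ such that $H=\{g\le1-2/q\}$ satisfies
$$\rho_0(X\setminus H)<\beta. \tag{9}$$
In particular, $\rho_0(H)>0$.

Give $H\times[0,1]$ the product $\mathbb P$ of normalized $\rho_0|_H$ and Lebesgue measure. We construct indices $n_1<n_2<\cdots$ and independent uniform $\mathbb Z_q$-valued variables $\xi_j$ on this space, with $\xi_j\ne0$ whenever $x\in E_{n_j}$.

Suppose that $\xi_1,\dots,\xi_{j-1}$ have been chosen, and let $P$ be a cell of the finite partition they generate. Weak convergence gives
$$\lim_n\mathbb P(P\cap\{x\in E_n\})\le(1-2/q)\,\mathbb P(P).$$
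Take $n_j$ so large that $P\cap\{x\notin E_{n_j}\}$ has measure at least $\mathbb P(P)/q$ for every cell $P$. Split each cell into $q$ parts of equal measure, with the part labelled $0$ inside $\{x\notin E_{n_j}\}$. The labels define $\xi_j$.

Pass to this subsequence and relabel it. Let $G=\mathbb Z_q^{\mathbb N}\times(\mathbb R/\mathbb Z)$, with Haar measure. For $z=(\omega,t)\in G$, put $s(z)=\{n:\omega_n\ne0\}$.

Since $H$ is standard Borel, the transfer theorem [Ka, Theorem 6.10] gives a Borel map $\Phi:G\to H$ such that $(\omega,\Phi(\omega,t))$ has the same law as $((\xi_n)_n,x)$. So $\Phi$ sends Haar measure to normalized $\rho_0|_H$, and
$$\{n:\Phi(z)\in E_n\}\subset s(z)\quad\text{for a.e. }z. \tag{10}$$

**Step 3: the subgradient.**

Define a positive linear functional by
$$\lambda(v)=\lim_{n\to\mathcal U}\left[\int_{E_n}\frac{\int_{A_n\cap B(x)}v\,d\nu}{\nu(A_n\cap B(x))}\,d\rho_0(x)+\int_{X\setminus E_n}v\,d\rho_0\right].$$
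We have $\lambda(v)\le\int Sv\,d\rho_0$, and the $\rho_1$-term of $\mathrm{TV}$ is nonnegative. Hence $\mu=(\lambda-\rho_0)/\varepsilon$ satisfies $\mu\le\mathrm{TV}$.

For $c\subset\mathbb N$, put $A_c=\bigcup_{n\in c}A_n$. If $c\in\mathcal U$, then $\lambda(A_c)\ge\lim_n\rho_0(E_n)=\beta$.

Suppose, for a contradiction, that $\mu=-\operatorname{div}\mathbf m$ for a strict pair. For $c\in\mathcal U$,
$$\int m^0_x(A_c)\,d\rho_0=\lambda(A_c)+\int m^1_x(A_c)\,d\rho_1-\rho_1(A_c)\ge\beta-\rho_1(A_c).$$
The left side is monotone in $c$. Removing a long initial segment from $c$ keeps it in $\mathcal U$ and makes $\rho_1(A_c)$ arbitrarily small. Therefore
$$\alpha:=\inf_{c\in\mathcal U}\int m^0_x(A_c)\,d\rho_0\ge\beta .$$

Choose a decreasing sequence $c_k\in\mathcal U$ along which the integrals tend to $\alpha$, and set
$$p_x(c)=\lim_km^0_x(A_{c\cap c_k}),\qquad c\subset\mathbb N.$$
Each $p_x$ is a finitely additive measure on $\mathbb N$ of mass at most one. For every $c\in\mathcal U$, including $c=\mathbb N$, bounded convergence gives $\int p_x(c)\,d\rho_0=\alpha$. Taking complements, we find that
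$$\text{for each }c\notin\mathcal U,\qquad p_x(c)=0\quad\text{for $\rho_0$-a.e. }x. \tag{11}$$

Since $\alpha\ge\beta$, (9) shows that $p_x(\mathbb N)>0$ on a subset of $H$ of positive measure. The union of the sets $A_n$ with $x\notin E_n$ meets $B(x)$ in a $\nu$-null set. Strictness therefore gives
$$p_x\{n:x\notin E_n\}=0\quad\text{for $\rho_0$-a.e. }x.$$
Together with (10), this yields a Borel set $W\subset G$ of positive measure such that
$$p_{\Phi(z)}(s(z))>0\qquad(z\in W). \tag{12}$$

**Step 4: the contradiction.**

This step uses a symmetry argument of the kind introduced by Freiling [Fr]. The set $G_0=\{z:s(z)\notin\mathcal U\}$ is the kernel of the homomorphism $z\mapsto\lim_{\mathcal U}\omega_n$. It is thus a subgroup of index $q$.

By (11), for each $a\in G_0$ the set
$$Z_a=\{z:p_{\Phi(z)}(s(a))>0\}$$
is null. Since $s(a+b)\subset s(a)\cup s(b)$, (12) implies
$$a,b\in G_0,\quad a+b\in W\quad\Longrightarrow\quad a+b\in Z_a\cup Z_b. \tag{13}$$

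As a measure space, $G$ is isomorphic to $[0,1]$. Take a nonnull subset of $G$ of cardinality $\operatorname{non}(\mathcal N)$. It meets some coset of $G_0$ in a nonnull set. Translating that set gives a nonnull $Y_0\subset G_0$ of cardinality $\operatorname{non}(\mathcal N)$.

Let $G_1\subset G_0$ be the countable dense subgroup of points $(\omega,t)$ with $\omega$ finitely supported and $t$ rational. Put $Y=Y_0+G_1$. Then $Y$ meets every measurable set $W'$ of positive measure. Indeed, $W'+G_1$ is invariant under a dense subgroup, so it is conull and meets $Y_0$.

The group $G_0$ cannot be covered by fewer than $\operatorname{cov}(\mathcal N)$ null sets, because $q$ of its translates cover $G$. Since $|Y|=\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$, we can choose
$$b\in G_0\setminus\bigcup_{a\in Y}(Z_a-a).$$
The set $(W\setminus Z_b)-b$ has positive measure, so it contains some $a\in Y$. Then $a+b\in W\setminus(Z_a\cup Z_b)$, which contradicts (13). ∎

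## 6. Proof of Corollary 5

If (L) holds, apply Theorem 2. Suppose instead that $\rho^c(L)>0$, where $L=\{\operatorname{dist}(\cdot,F)=\varepsilon\}$. By Theorem 4, it suffices to show that the dilations are not totally bounded.

Every nearest point of $x$ in $F$ belongs to $\partial\psi(x)$, where $\psi$ is the finite convex function
$$\psi(x)=\sup_{y\in F}\big(x\cdot y-|y|^2/2\big).$$
Three points on a sphere are not collinear. So if $x\in L$ has three nearest points, then $\dim\partial\psi(x)\ge2$.

For a finite convex function on $\mathbb R^N$, the set $\{\dim\partial\psi\ge2\}$ has $\sigma$-finite $\mathcal H^{N-2}$ measure [AAC]. In the plane it is therefore countable. In all cases of the corollary, $\rho^c$-a.e. $x\in L$ thus has at most two nearest points.

For each such $x$, some closed ball with rational centre and radius contains exactly one of its nearest points. Intersecting $F$ with a suitable one of these countably many balls, we may assume that $F$ is compact and that
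$$E=\{x:\operatorname{dist}(x,F)=\varepsilon,\ x\text{ has a unique nearest point }f(x)\in F\}$$
has positive $\rho^c$ measure. The set $E$ is Borel, and $f$ is continuous on it.

We may also assume that $\tau=f_\#(\rho^c|_E)$ is atomless. Indeed, if $\tau$ has an atom at $y_0$, then $\rho^c$ charges the sphere $\{|x-y_0|=\varepsilon\}$. Replace $E$ by this sphere and $F$ by the concentric sphere of radius $2\varepsilon$. The unique nearest point is then $f(x)=2x-y_0$, and this map is injective.

Let $C\subset F$ be compact, and let $C_\delta$ be its open $\delta$-neighbourhood. Since $\nu$ has full support,
$$(C_\delta)^\varepsilon=\{\operatorname{dist}(\cdot,C)<\varepsilon+\delta\}.$$
Hence $E\cap(C_\delta)^\varepsilon$ decreases to $f^{-1}(C)$ as $\delta\downarrow0$.

If the dilations were totally bounded in $L^1(\rho)$, the indicators of compact subsets of $F$ would therefore be totally bounded in $L^1(\tau)$. By regularity, so would the indicators of all Borel subsets. This is impossible: after normalization, the atomless measure $\tau$ has an infinite independent sequence of sets of measure $1/2$. ∎

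Outside the setting of Corollary 5, I do not know an exact criterion between the sufficient condition of Theorem 2 and the necessary condition of Theorem 4.
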